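# Retaining Power under Strict Type I Error Control in Hybrid Controlled Trials: A Sharp Transfer Principle for Randomization Tests

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid controlled trials (HCTs) add external controls (ECs) to a randomized trial. Analyses that pool the ECs are powerful but invalid under hidden bias. Randomization tests remain valid, but how much of the pooled power they can keep has been unknown. We determine the worst case. Let $\rho$ be the trial's share of the pooled information. Every pooled analysis with $z$-score $z$ can be replaced by an exact randomization test that, when the ECs are comparable, is at least as powerful as a test based on $\sqrt\rho\,z+\sqrt{1-\rho}\,N(0,1)$. The error in this bound vanishes with the effect size, uniformly in the sample size, the covariates and the analysis. The one-sided test of a single effect attains the bound, so the standard example in which borrowing cannot help is the least favorable testing problem. For effects of any size, we give an explicit finite-sample transfer with a sharp exponent. A converse characterizes the sample size of an HCT, up to universal constants, for every class of alternatives. For effects that vary over $K$ subgroups, ECs reduce the required number of randomized controls by a factor of order $\sqrt K$.

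## 1 Introduction

A hybrid controlled trial supplements a randomized controlled trial (RCT) with controls from registries or earlier studies. Its purpose is to gain power or to assign fewer patients to control. The ECs may differ from trial patients in unrecorded ways, so confirmatory use calls for *strict* type I error control, meaning control for every distribution of the ECs.

Kopp-Schneider et al. (2020) showed that strict control rules out a power gain when a uniformly most powerful test exists. Gains become possible if the bias is assumed to be bounded (Kimura and Tamano, 2026; Cui et al., 2026). ECs can also be used to learn a prognostic score (Schuler et al., 2022). More generally, auxiliary data can choose the direction of a test without affecting its level (Hoff, 2022).

Randomization inference allows any of these uses. Zhu et al. (2025) and Liu et al. (2025) place a borrowing estimator inside a Fisher randomization test (FRT), which is exact whatever the quality of the ECs. Liu et al. report power gains in simulations and observe that the impossibility theorem does not cover their nonparametric setting. The closest work to ours is Ren et al. (2025). They construct a permutation test that maximizes Bayesian expected power under a working model, and they compute its power in particular models. To our knowledge, no result bounds the power that can be retained in a general testing problem. We address three questions.

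The first is how much power strict control must cost. Theorem 1 gives the sharp worst case for small effects: the pooled $z$-score shrinks by at most the factor $\sqrt\rho$. This covers every pooled analysis, including omnibus tests, subgroup searches and tests built on machine learning.

The second is what can be guaranteed for large effects. Theorem 2 converts any pooled test into an FRT, with a guarantee for each data set. It retains a fraction $\rho^*$ of the log evidence, and this fraction is optimal.

The third is when borrowing saves many randomized controls. Theorem 3 shows that, up to constant factors, an HCT that randomizes a fraction $r$ of its controls needs as many patients as a fully randomized trial at level $\exp(-40/r)$. This holds for every class of alternatives.

Our proofs use several established ideas. Theorem 1 reduces power to noise stability, for which half-spaces are extremal (Borell, 1985; Mossel et al., 2010). Lemma S2 adapts the argument of Mossel and Neeman (2015) and De et al. (2013). Theorem 2 uses the Doob martingale of a test (Koning and van Meer, 2025) and bets on treatment assignments (Duan et al., 2022). Its inequalities are of the type studied by Ahlswede and Gács (1976). The passage between testing and prediction in Theorem 3 has precedents in Vadhan (2017) and Kothari and Livni (2018).

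### 1.1 Motivating Example: The CALGB 9633 Design

Liu et al. (2025) analyze a lung cancer trial with 167 treated patients, 168 randomized controls and 335 matched ECs. These allocation proportions give $\rho=0.668$. Consider an omnibus test for effects in many subgroups, and suppose that it has 90% power with pooling. In the large-sample limit of Section 3.2, it has 58% power without the ECs. Theorem 1 provides a test with at least 75% power when the ECs are comparable, and with exact type I error control when they are not.

Section 2 sets up the problem. Sections 3 and 4 give the two transfer theorems, Section 5 determines the required number of randomized controls, and Section 6 discusses limitations. The Supplementary Material contains the proofs.

## 2 Randomization Framework for Hybrid Controlled Trials

### 2.1 Problem Setup

There are $n$ patients. Patient $i$ has covariates and outcome $Z_i=(X_i,Y_i)$, source $S_i$ (1 for the RCT, 0 for an EC), and treatment $A_i$, with $A_i=0$ whenever $S_i=0$. The outcome may be binary or of any other type. The known propensity score in the RCT is $e_i=e(X_i)\in(0,1)$. The letter $e$ always denotes a propensity score.

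**Assumption 1 (Randomization).** Given $S$, all covariates, all potential outcomes and the external data, the assignments of the RCT patients are independent Bernoulli$(e_i)$ variables.

We test the sharp null $H_0$ that $Y_i(1)=Y_i(0)$ for all RCT patients. A function $\varphi(Z,S,A)\in[0,1]$ is a *level-$\alpha$ randomization test* if, for every $(Z,S)$, its mean over the assignments in Assumption 1 is at most $\alpha$. Randomization $p$-values are defined in the same way. These procedures control the type I error for arbitrary ECs.

Let $\pi_i=\pi(X_i)\in(0,1)$ be a working sampling score. The next assumption is used only to evaluate power.

**Assumption 2 (Comparability).** Patients are independent and identically distributed, $\mathbb P(S=1\mid X)=\pi(X)$, and $Y$ is independent of $S$ given $X$ and $A=0$.

This allows covariate shift. Define
$$
a_i=\pi_ie_i,\qquad c_i=\pi_i(1-e_i),\qquad r_i=\frac{c_i}{1-a_i},\qquad \rho=\min_i\frac{1-e_i}{1-a_i}.
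$$
Here $a_i$ is the probability of being treated and $c_i$ is the probability of being a randomized control. The ratio $r_i$ is the probability that a control belongs to the RCT. When $\pi$ and $e$ are constant, $\rho$ is the large-sample variance of the pooled difference in means divided by that of the RCT-only difference, under the null.

For $\nu\in[0,1]^n$, let $\mathbb P_\nu$ be the following law of $(A,S)$. Patients are independent and $A_i\sim\text{Bernoulli}(\nu_i)$. If $A_i=1$ then $S_i=1$, and otherwise $S_i\sim\text{Bernoulli}(r_i)$.

By Bayes' rule, under Assumptions 1 and 2 the law of $(A,S)$ given $Z$ is $\mathbb P_\nu$. The odds of $\nu_i$ equal the odds of $a_i$ multiplied by the likelihood ratio of $Y_i$ under treatment versus control, given $X_i$. With no treatment effect, $\nu=a$. Under $\mathbb P_a$, the assignments given $S$ are those of Assumption 1. Thus $\varphi$ is a level-$\alpha$ randomization test exactly when $\mathbb E_a(\varphi\mid S)\le\alpha$ for every $Z$.

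### 2.2 Pooled Analyses as Benchmarks

A *pooled $p$-value* is any statistic $p$, possibly randomized, such that
$$
\mathbb P_a(p\le u)\le u\qquad\text{for all }u\text{ and all }Z.
$$
It needs to be valid only when the ECs are comparable. An example is a rerandomization test, with any statistic, that treats the ECs as though they had been randomized. Write $z_u=\Phi^{-1}(1-u)$, so that $z_p$ is the pooled $z$-score.

## 3 Gaussian Transfer for Retaining the Power of a Pooled Analysis

### 3.1 The Sharp Bound

Define
$$
\psi(u)=\Phi\!\left(\frac{\sqrt\rho\,z_u-z_\alpha}{\sqrt{1-\rho}}\right),\qquad 0\le u\le1 .
$$
This is the probability that $\sqrt\rho\,z_u+\sqrt{1-\rho}\,N(0,1)$ exceeds $z_\alpha$.

**Theorem 1.** *Fix $\alpha,c_0,\eta\in(0,1)$.*

*(i) There is an $\varepsilon>0$, depending only on $(\alpha,c_0,\eta)$, with the following property. Take any $n$, any design with $a_i,c_i,1-\pi_i\ge c_0$ for all $i$, and any pooled $p$-value $p$. Then there is a level-$\alpha$ randomization test $\varphi$ such that, for every $Z$,*
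$$
\mathbb E_\nu\varphi\ \ge\ \mathbb E_\nu\psi(p)-\eta\qquad\text{whenever }\max_i|\nu_i-a_i|\le\varepsilon. \tag{1}
$$

*(ii) For any constant $\pi$ and $e$ and any $h>0$, there is a sequence of binary-outcome problems with $\max_i|\nu_i-a_i|\to0$ in which $\mathbb E\psi(p)\to\Phi(\sqrt\rho\,h-z_\alpha)$, and no level-$\alpha$ randomization test has greater limiting power. Hence (i) fails if $\psi$ is replaced by a larger continuous function, or $\rho$ by a larger number.*

A single test satisfies (1) for all these alternatives. Averaging (1) over $Z$ gives the same bound for unconditional power. For a binary outcome, write $\mu_1(x)$ and $\mu_0(x)$ for the response probabilities. If these are bounded away from 0 and 1, the condition on $\nu$ holds when $\sup_x|\mu_1(x)-\mu_0(x)|$ is below a fixed constant. This constant does not shrink with $n$ or with the number of covariates.

The problem in part (ii) is the one-sided comparison of two proportions, where the bound equals the limiting RCT-only power. Theorem 1 therefore identifies the classical no-gain example as the worst case: every other pooled analysis can be transferred at least as well.

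### 3.2 Power Gain over the RCT-only Analysis

Take constant $\pi$ and $e$, a binary outcome, $K$ equally likely subgroups and effects of order $n^{-1/2}$. The pooled chi-squared statistic, calibrated under $\mathbb P_a$, has a $\chi^2_K$ limit with some noncentrality $\lambda$. The RCT-only statistic has noncentrality $\rho\lambda$.

Now let $K\to\infty$ with $\lambda=h\sqrt{2K}$, so that $z_p\Rightarrow N(h,1)$. The RCT-only test has limiting power $\Phi(\rho h-z_\alpha)$. Theorem 1, with $\eta$ tending to zero slowly, gives at least $\Phi(\sqrt\rho\,h-z_\alpha)$.

**Table 1.** Limiting power at $\alpha=0.025$ for the allocation proportions of two designs in Liu et al. (2025).

| Treated : randomized controls : ECs | $\rho$ | Pooled (invalid under bias) | RCT only | Guaranteed by Theorem 1 |
|---|---|---|---|---|
| 167 : 168 : 335 | 0.668 | 90% | 58% | 75% |
| 50 : 25 : 150 | 0.429 | 90% | 28% | 56% |

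## 4 Finite-Sample Transfer for Effects of Any Size

### 4.1 An Explicit Randomization Test

A *pooled e-value* is a function $F(Z,A)\ge0$ with $\mathbb E_aF\le1$ for every $Z$. If a pooled $p$-value depends only on $(Z,A)$, then $F=\mathbb I(p\le\delta)/\delta$ is an example. Put
$$
\kappa=\tfrac12\min_i c_i,\qquad \rho^*=\min_i\frac{\log e_i}{\log a_i}.
$$
In the next theorem, expectations average only over which controls belong to the RCT. Under Assumption 2, each does so independently with probability $r_i$, whatever the treatment effect.

**Theorem 2.** *For every pooled e-value $F$, there are randomization $p$-values $q$ and $q^*$ such that, for all $(Z,A)$ with $F>0$,*
$$
\mathbb E(q\mid Z,A)\le F^{-\kappa},\qquad\qquad \mathbb E\{\log(1/q^*)\mid Z,A\}\ge\rho^*\log F. \tag{2}
$$
*For constant $\pi$ and $e$, no larger constant can replace $\rho^*$.*

Thus, when a pooled test rejects at level $\delta$, the geometric mean of $q^*$ is at most $\delta^{\rho^*}$. For the CALGB 9633 proportions, $\rho^*=0.501$.

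To construct $q^*$, normalize $\mathbb E_aF=1$ and write $F=\prod_if_i$, where
$$
f_i=\frac{\mathbb E_a(F\mid A_1,\dots,A_i)}{\mathbb E_a(F\mid A_1,\dots,A_{i-1})}.
$$
Then $q^*$ is the FRT $p$-value of the statistic
$$
G=\prod_{i:\,A_i=1}f_i^{\rho^*}\prod_{i:\,S_i=1,\,A_i=0}f_i^{\rho^*/r_i}.
$$
The ECs help to determine the factors, but only randomized patients contribute one.

For constant designs, $\rho^*<\rho$. Section S1 uses this gap to show that the restriction to small effects in Theorem 1 cannot be dropped.

### 4.2 Power under Hidden Bias

Suppose that patients are independent and identically distributed, but the ECs are biased or $\pi$ is misspecified. The law of $(A,S)$ given $Z$ then has the same form as $\mathbb P_\nu$, with each $r_i$ replaced by some $r_i'$. Put
$$
\Delta^2=\sum_i\frac{(r_i'-r_i)^2}{r_i(1-r_i)}.
$$
The likelihood ratio of this law to $\mathbb P_\nu$ has second moment at most $\exp(\Delta^2)$. By the Cauchy–Schwarz inequality, the type II error of any test $\varphi$, given $Z$, is at most
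$$
\exp(\Delta^2/2)\,\{\mathbb E_\nu(1-\varphi)\}^{1/2}.
$$
If $a_i,r_i\le1/2$ and $|r_i'/r_i-1|\le b$, then $\Delta^2\le4b^2\sum_ic_i$. The cost of hidden bias therefore scales with the number of randomized controls, and not with the number of ECs. The type I error is unaffected.

## 5 Sample Size Equivalence for Arbitrary Alternatives

Let $\mathcal C$ be any class of pairs $(P_1,P_0)$, the laws of $Z_i$ under treatment and under control. We compare two designs with independent patients.

- **Fully randomized design.** Each patient is treated with probability $1/2$. Let $n_{\rm R}(t)$ be the smallest $n$ at which some test has level $\exp(-t)$ whenever $P_1=P_0$, and power at least 0.9 throughout $\mathcal C$.
- **Hybrid design.** Each patient is treated, a randomized control or an EC with probabilities $1/2$, $r/2$ and $(1-r)/2$. The ECs have law $Q$. Let $n_{\rm H}(r)$ be the smallest $n$ at which some test has level 0.025 whenever $P_1=P_0$, for every $Q$, and power at least 0.8 throughout $\mathcal C$ when $Q=P_0$.

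The second definition admits every method with strict error control, whether or not it is a randomization test.

**Theorem 3.** *There is a universal constant $C$ such that, for every class $\mathcal C$ and every $r\in(0,1]$,*
$$
n_{\rm H}(r)\ \le\ n_{\rm R}(40/r)\ \le\ C\,n_{\rm H}(r).
$$
*For $r<1$, an exact randomization test achieves the first inequality.*

The expected number of randomized controls, $r\,n_{\rm H}(r)/2$, is therefore of order $n_{\rm R}(t)/t$ with $t=40/r$. Along a sequence of classes, hybrid designs save an unbounded factor in randomized controls over the 1:1 trial if and only if
$$
\inf_{t\ge40}\ n_{\rm R}(t)/t=o\{n_{\rm R}(40)\}.
$$
In words, borrowing pays when a smaller significance level is cheap relative to the initial cost of detecting the effect.

**Corollary 1.** *Let $X$ be uniform on $K$ subgroups and let $Y$ be binary. Let $\mathcal C$ contain all response probabilities with $K^{-1}\sum_k\{\mu_1(k)-\mu_0(k)\}^2\ge\delta^2$, where $0<\delta\le1/2$. Up to universal constants,*
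$$
r\,n_{\rm H}(r)\asymp\frac{1+\sqrt{Kr}}{\delta^2}.
$$
*Without ECs, level 0.025 and power 0.8 require an expected number of controls of order at least $\sqrt K/\delta^2$, however many patients are treated.*

For $K=1$, there is no saving in order of magnitude. For large $K$ and $r=1/K$, order $1/\delta^2$ randomized controls suffice, as if the pattern of effects were known in advance. The intermediate trade-off has the form that Gerber and Polyanskiy (2024) found in likelihood-free hypothesis testing.

## 6 Discussion

Under strict error control, ECs cannot certify a treatment effect, but they can show where to look for one. They are useful to the extent that an analysis spends information on searching. Theorems 1 and 2 give sharp worst-case guarantees for this use, and Theorem 3 shows that the transfer is optimal, up to constants, for each class of alternatives.

**Scope.** The results concern the sharp null under independent randomization. Rejection does not by itself establish a positive average effect. The saving in Corollary 1 is in patients assigned to control, and it requires more treated patients.

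**Severe bias.** The power guarantees weaken as $\Delta$ grows. Splitting $\alpha$ between a transferred test and an RCT-only test protects against this, at the usual Bonferroni cost.

**Computation.** The test in Theorem 1 is obtained from a minimax argument, and we do not give an efficient algorithm for it. The statistic in Theorem 2 is easy to compute when the pooled analysis is given as a product of sequential predictions. We have not optimized the constants in Theorem 3.

# Supplementary Material

Section S1 proves Theorem 2, which is then used to prove Theorem 1 in Section S2 and Theorem 3 in Section S3. Section S4 proves Corollary 1.

## S1 Proof of Theorem 2

Fix $Z$. If $F\equiv0$, there is nothing to prove. Otherwise rescale $F$ so that $\mathbb E_aF=1$, which only increases it. Define $f_i$ as in Section 4.1, with $0/0=1$. Then $F=\prod_if_i(A_i)$, where $f_i(0)$ and $f_i(1)$ depend on $A_1,\dots,A_{i-1}$ and satisfy
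$$
a_if_i(1)+(1-a_i)f_i(0)=1.
$$

Suppose that $g_i(0),g_i(1)\ge0$ also depend only on $A_1,\dots,A_{i-1}$ and satisfy
$$
e_ig_i(1)+(1-e_i)g_i(0)\le1. \tag{S1}
$$
By successive conditioning, $G=\prod_{i:S_i=1}g_i(A_i)$ has $\mathbb E_a(G\mid S)\le1$. By Markov's inequality, the FRT $p$-value of $G$ is at most $1/G$. It therefore suffices to prove (2) with $1/G$ in place of the $p$-value.

Given $A$, the numbers $g_i(A_i)$ are fixed and the $S_i$ are independent, so we can work one patient at a time. We drop the index $i$ and use the identities
$$
e=\frac a\pi,\qquad \frac{1-e}{r}=\frac{1-a}{\pi}.
$$

**The first inequality.** Put $\theta=\kappa/r$, so that $\theta\le(1-a)/2$. Set
$$
g(1)=1+\kappa\{f(1)-1\},\qquad g(0)=1+\theta\{f(0)-1\}.
$$
These are positive, and the identities give (S1) with equality.

A treated patient contributes $1/g(1)\le f(1)^{-\kappa}$ to $\mathbb E(1/G\mid A)$, by the arithmetic–geometric mean inequality. For a control, put $u=f(0)-1\in(-1,a/(1-a)]$. The contribution is
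$$
1-r+\frac r{1+\theta u}=\exp\left(-\int_{(1-r)\theta}^{\theta}\frac{u}{1+su}\,ds\right).
$$
We claim that the integrand is at least $\log(1+u)$. It is nonincreasing in $s$.

- If $u\le0$, then $s\le1/2$, and the integrand is at least $2u/(2+u)\ge\log(1+u)$.
- If $u>0$, then $s\le(1-a)/2\le1/\{2(1+u)\}\le1/(2+u)$. The integrand is at least $u(2+u)/\{2(1+u)\}$, which is the trapezoidal upper bound for $\log(1+u)$.

The contribution is therefore at most $(1+u)^{-r\theta}=f(0)^{-\kappa}$. Multiplying over patients gives $\mathbb E(1/G\mid A)\le F^{-\kappa}$.

**The second inequality.** Let $\lambda=\log e/\log a<1$. Since $1/e=(1-r)+r/a>a^{-r}$, we have $\lambda>r$. We first show that
$$
ef(1)^\lambda+(1-e)f(0)^{\lambda/r}\le1. \tag{S2}
$$
With $x=af(1)\in[0,1]$, the left side equals
$$
H(x)=x^\lambda+(1-e)\left(\frac{1-x}{1-a}\right)^{\lambda/r}.
$$
We have $H(a)=H(1)=1$ and $H'(a)=\lambda/\pi-\lambda/\pi=0$. By Rolle's theorem, $H'$ has another zero $x'\in(a,1)$.

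The sign of $H'$ is that of
$$
(\lambda-1)\log x-(\lambda/r-1)\log(1-x)+\text{constant},
$$
which is strictly convex. Thus $H$ increases on $(0,a)$, decreases on $(a,x')$ and increases on $(x',1)$. This proves (S2).

Because $\rho^*\le\lambda$, Jensen's inequality shows that $g(1)=f(1)^{\rho^*}$ and $g(0)=f(0)^{\rho^*/r}$ satisfy (S1). Each control enters $G$ with probability $r$, so $\mathbb E(\log G\mid A)=\rho^*\log F$.

**Sharpness.** Take a constant design. Let $B$ be the event that $j$ specified patients are all treated, and let $F=a^{-j}\mathbb I_B$. For every $S$ compatible with $B$, we have $\mathbb P_a(B\mid S)=e^j$. Any randomization $p$-value $q$ therefore satisfies $\mathbb P_a(q\le u\mid B)\le u/e^j$. It follows that
$$
\mathbb E_a\{\log(1/q)\mid B\}\le j\log(1/e)+1=\rho^*\log(a^{-j})+1.
$$
Letting $j\to\infty$ excludes any larger constant. $\square$

This example also shows that Theorem 1 needs small effects. Let $\nu_i=1$ for the $j$ patients and $\nu_i=a$ for the others. Let $p=a^j$ on $B$ and $p=1$ otherwise. Since $\log(1/x)/(1-x)$ is decreasing, $\rho^*<\rho$. Choose $1<\gamma<\rho/\rho^*$ and $\alpha=e^{\gamma j}$. As $j\to\infty$, every level-$\alpha$ randomization test has power at most $e^{(\gamma-1)j}\to0$. However, $\psi(a^j)\to1$, because $z_u^2\sim2\log(1/u)$ as $u\to0$.

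## S2 Proof of Theorem 1

Fix $Z$. In the lemmas and in the proof of part (i), probabilities refer to $\mathbb P_a$. Put $\sigma=\sqrt{1-\rho}$. Direct calculation gives
$$
\operatorname{corr}(A_i,S_i)^2=\frac{a_i(1-\pi_i)}{\pi_i(1-a_i)}=1-\frac{1-e_i}{1-a_i}\le\sigma^2 .
$$
The design bounds imply $\sigma\in[c_0,\sqrt{1-c_0}]$.

For standard normal variables $U,V$ with correlation $\sigma$, define
$$
\Gamma(x,y)=\mathbb P\{U\le\Phi^{-1}(x),\,V\le\Phi^{-1}(y)\},\qquad
J(x)=\min_{0\le y\le1}\{x+\alpha y-\Gamma(x,y)\}.
$$
With $s=\Phi^{-1}(x)$ and $t=\Phi^{-1}(y)$,
$$
\Gamma_x=\Phi\!\left(\frac{t-\sigma s}{\sqrt\rho}\right),\qquad \Gamma_y=\Phi\!\left(\frac{s-\sigma t}{\sqrt\rho}\right). \tag{S3}
$$
In particular, $\Gamma$ is 1-Lipschitz in each argument. Also $\Gamma(x,y)\ge xy$, because $\sigma\ge0$.

**Lemma S1.** *We have $J(x)=\int_0^x\psi(u)\,du$. For every event $B$, $\mathbb E\{\mathbb I_B\psi(p)\}\le J\{\mathbb P(B)\}$.*

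*Proof.* The objective defining $J$ is convex in $y$. By (S3), for $0<x<1$ it is minimized at $t=(s+\sqrt\rho\,z_\alpha)/\sigma$. Evaluating at this point gives
$$
J'(x)=1-\Gamma_x=\Phi\{(-\sqrt\rho\,s-z_\alpha)/\sigma\}=\psi(x).
$$
Since $J$ is continuous and $J(0)=0$, the first claim follows.

The function $\psi$ is decreasing and $p$ is a pooled $p$-value. Hence $\mathbb P\{\psi(p)>v\}$ is at most the length $\ell(v)$ of $\{u:\psi(u)>v\}$. Therefore
$$
\mathbb E\{\mathbb I_B\psi(p)\}\le\int_0^1\min\{\mathbb P(B),\ell(v)\}\,dv=\int_0^{\mathbb P(B)}\psi(u)\,du.\qquad\square
$$

Call a function on $\{0,1\}^n$ *$\tau$-stable* if changing one coordinate changes its value by at most $\tau$.

**Lemma S2.** *For every $\eta>0$ there is a $\tau=\tau(\eta,c_0)>0$ such that any $\tau$-stable functions $f(A),g(S)$ with values in $[0,1]$ satisfy*
$$
\mathbb E(fg)\le\Gamma(\mathbb Ef,\mathbb Eg)+\eta.
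$$

*Proof.* Fix a small $\zeta>0$. Put $\tilde f=\zeta+(1-2\zeta)f$, and define $\tilde g$ likewise. Let $f_i$ and $g_i$ be their conditional expectations given the first $i$ pairs $(A_j,S_j)$. By independence, the martingale increments are
$$
\Delta f_i=u_i(A_i-a_i),\qquad \Delta g_i=v_i(S_i-\pi_i),
$$
where $u_i$ and $v_i$ depend on the past and have absolute value at most $\tau$. The conditional correlation of the two increments is thus at most $\sigma$ in absolute value.

Let $\gamma$ be the density of $(U,V)$ at $(s,t)$. Differentiating (S3) gives
$$
\Gamma_{xx}=-\frac{\sigma\gamma}{\Phi'(s)^2},\qquad \Gamma_{yy}=-\frac{\sigma\gamma}{\Phi'(t)^2},\qquad \Gamma_{xy}=\frac{\gamma}{\Phi'(s)\Phi'(t)}.
$$
Expand $\Gamma(f_i,g_i)$ about $(f_{i-1},g_{i-1})$. The first-order term has conditional mean zero. The second-order term has conditional mean at most
$$
\tfrac12\gamma\,(-\sigma m_1^2-\sigma m_2^2+2\sigma m_1m_2)\le0,
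$$
where $m_1$ and $m_2$ are the conditional standard deviations of $\Delta f_i/\Phi'(s)$ and $\Delta g_i/\Phi'(t)$.

On $[\zeta,1-\zeta]^2$, the third derivatives of $\Gamma$ are bounded in terms of $\zeta$ and $c_0$. The remainder is therefore at most $M\tau\{(\Delta f_i)^2+(\Delta g_i)^2\}$ for some $M=M(\zeta,c_0)$. The expected squared increments sum to $\operatorname{var}\tilde f+\operatorname{var}\tilde g\le1$. Summing over $i$ gives
$$
\mathbb E(\tilde f\tilde g)\le\mathbb E\,\Gamma(\tilde f,\tilde g)\le\Gamma(\mathbb E\tilde f,\mathbb E\tilde g)+M\tau.
$$
Returning to $f$ and $g$ costs at most $4\zeta$. Choose $\zeta$ and then $\tau$ so that $4\zeta+M\tau\le\eta$. $\square$

**Lemma S3.** *For every $\eta>0$ there is a $\tau=\tau(\eta,c_0)>0$ such that any $\tau$-stable function $f(A)$ with values in $[0,1]$ satisfies*
$$
\mathbb E\min\{\alpha,\mathbb E(f\mid S)\}\ge J(\mathbb Ef)-\eta.
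$$

*Proof.* The function $h(S)=\mathbb E(f\mid S)$ is $\tau$-stable, because changing $S_i$ changes only the conditional law of $A_i$. Put $b=\eta/2$ and $g=\min\{1,(h-\alpha)_+/b\}$. Then $g$ is $(\tau/b)$-stable, and
$$
\min(\alpha,h)\ge\alpha g+h(1-g)-b.
$$
Take expectations and use $\mathbb E(hg)=\mathbb E(fg)$. For small enough $\tau$, Lemma S2 with error $\eta/2$ gives
$$
\mathbb E\min(\alpha,h)\ge\alpha\,\mathbb Eg+\mathbb Ef-\Gamma(\mathbb Ef,\mathbb Eg)-\eta\ge J(\mathbb Ef)-\eta.\qquad\square
$$

**Proof of part (i).** The proof has four steps.

*Step 1: Reduction to mixtures.* Take $\varepsilon\le c_0/2$. The density $w_\nu=d\mathbb P_\nu/d\mathbb P_a$ depends only on $A$. If $\max_i|\nu_i-a_i|\le\varepsilon$, changing $A_i$ changes $\log w_\nu$ by
$$
|\operatorname{logit}\nu_i-\operatorname{logit}a_i|\le4\varepsilon/c_0.
$$
Let $\mathcal W$ be the convex hull of these densities. Bounds on ratios are preserved by mixing. Thus every $w\in\mathcal W$ has mean one, and $\log w$ is $(4\varepsilon/c_0)$-stable.

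Both $\mathcal W$ and the set of level-$\alpha$ randomization tests are compact convex sets in finite dimensions. By the minimax theorem, it suffices to find, for each $w\in\mathcal W$, a level-$\alpha$ randomization test with
$$
\mathbb E(w\varphi)\ge\mathbb E\{w\psi(p)\}-\eta. \tag{S4}
$$

*Step 2: The conditional Neyman–Pearson test.* Given $S$, reject for the largest values of $w$, randomizing at the boundary so that the conditional size is $\alpha$. For every $v>0$, this test satisfies
$$
\mathbb E\{\varphi\,\mathbb I(w>v)\mid S\}=\min\{\alpha,\mathbb P(w>v\mid S)\}.
$$
Consequently,
$$
\mathbb E(w\varphi)=\int_0^\infty L(v)\,dv,\qquad L(v)=\mathbb E\min\{\alpha,\mathbb P(w>v\mid S)\}.
$$

*Step 3: A bound for each level set.* Put $m(v)=\mathbb P(w>v)$, $b=\eta/2$ and $x_0=(\alpha b)^{2/c_0}$. We claim that, for small enough $\varepsilon$,
$$
L(v)\ge J\{m(v\exp(b))\}-b\,m(v)\qquad\text{for all }v>0. \tag{S5}
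$$
This is trivial when $m(v)=0$.

Suppose that $0<m(v)\le x_0$. Apply Theorem 2 to $F=\mathbb I(w>v)/m(v)$, noting that $\kappa\ge c_0/2$. On $\{w>v\}$, Markov's inequality gives
$$
\mathbb P(q>\alpha\mid A)\le x_0^{c_0/2}/\alpha=b.
$$
Since $\mathbb P(q\le\alpha\mid S)\le\alpha$, we obtain
$$
L(v)\ge\mathbb P(w>v,\ q\le\alpha)\ge(1-b)\,m(v).
$$
This implies (S5), because $J(x)\le x$ and $m$ is nonincreasing.

Suppose instead that $m(v)>x_0$. Put $f=\min\{1,(\log(w/v))_+/b\}$. This function is $\{4\varepsilon/(c_0b)\}$-stable, and
$$
\mathbb I\{w>v\exp(b)\}\le f\le\mathbb I(w>v).
$$
Choose $\varepsilon$ so that Lemma S3 applies with error $bx_0$. This choice depends only on $(\alpha,c_0,\eta)$. Then $L(v)\ge J(\mathbb Ef)-bx_0$, and (S5) follows because $J$ is increasing.

*Step 4: Integration.* We have $\int_0^\infty m(v)\,dv=1$. Lemma S1 gives $\int_0^\infty J\{m(v)\}\,dv\ge\mathbb E\{w\psi(p)\}$. Integrating (S5) therefore yields
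$$
\mathbb E(w\varphi)\ge\exp(-b)\,\mathbb E\{w\psi(p)\}-b\ge\mathbb E\{w\psi(p)\}-\eta,
$$
which is (S4).

Finally, the tests satisfying (1) form a nonempty compact set. Its defining inequalities depend continuously on finitely many measurable functions of $Z$. The measurable selection theorem gives a choice that is measurable in $Z$. $\square$

**Proof of part (ii).** Take no covariates, $\mu_0=1/2$ and $\mu_1=1/2+\theta_n$, where
$$
\theta_n=\frac{h}{2\sqrt{na(1-a)}}.
$$
Then $\max_i|\nu_i-a|\to0$. Let $p$ be the upper tail probability, under $\mathbb P_a$, of
$$
\frac{\sum_i(A_i-a)(2Y_i-1)}{\sqrt{na(1-a)}}.
$$
By the central limit theorem, $z_p\Rightarrow N(h,1)$. Hence $\mathbb E\psi(p)\to\Phi(\sqrt\rho\,h-z_\alpha)$.

Every level-$\alpha$ randomization test has level $\alpha$ when both RCT arms have response probability $1/2+e\theta_n$ and the ECs have response probability $1/2$. The log likelihood ratio of the alternative to this null is asymptotically normal, with variance
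$$
4n\pi e(1-e)\theta_n^2=\rho h^2
$$
and null mean $-\rho h^2/2$. The Neyman–Pearson lemma bounds the limiting power by $\Phi(\sqrt\rho\,h-z_\alpha)$. $\square$

## S3 Proof of Theorem 3

Put $t=40/r$.

**From the fully randomized trial to the HCT.** The case $r=1$ is immediate, so let $r<1$. Let $\varphi_0(Z,A)$ be a test attaining $n_{\rm R}(t)$. Put $\ell(Z)=\mathbb E_a\varphi_0$ and $F=\varphi_0/\ell$, with $0/0=0$. Then $F$ is a pooled e-value.

Fix an alternative in $\mathcal C$ and let $Q=P_0$. The data $(Z,A)$ of the HCT have the same law as those of the fully randomized trial. Since $\mathbb E\varphi_0\ge0.9$, we have $\mathbb P(\varphi_0<0.2)\le0.125$.

The $Z_i$ are independent with law $\bar P=(P_1+P_0)/2$. Hence $\mathbb E\ell(Z)$ is the rejection probability under the null $(\bar P,\bar P)$, which is at most $\exp(-t)$. By Markov's inequality, $\ell(Z)\le100\exp(-t)$ with probability at least 0.99.

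Thus $F\ge\exp(t)/500$ with probability at least 0.865. On this event, Theorem 2 with $\kappa=r/4$ gives
$$
\mathbb P(q>0.025\mid Z,A)\le40\cdot500^{1/4}\exp(-10)<0.01.
$$
The test $\mathbb I(q\le0.025)$ is valid for every $Q$ and has power above 0.8.

**From the HCT to the fully randomized trial.** Let $\varphi$ be a test attaining $n=n_{\rm H}(r)$. Define a *training set* $T$ to consist of hybrid-design labels for $n$ patients, observations from $P_1$ in the treated positions, and observations from $P_0$ in the EC positions. The $M$ positions for randomized controls are left empty, and $\mathbb EM=nr/2$.

For a batch of $M$ further observations, let $g_T$ be the value of $\varphi$ when the batch fills the empty positions. Let $D(T)$ be the conditional mean of $g_T$ for a batch from $P_0$, minus its conditional mean for a batch from $P_1$.

A batch from $P_1$ produces a null configuration with external law $Q=P_0$. Strict error control therefore gives $\mathbb ED\ge0.8-0.025$ at every alternative in $\mathcal C$. Since $D\le1$, we have $\mathbb P(D<1/2)\le0.45$. Also $\mathbb P(M>10nr)\le0.05$, and $D=0$ when $M=0$. Hence, with probability at least $1/2$,
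$$
D\ge1/2\quad\text{and}\quad1\le M\le10nr. \tag{S6}
$$

Now take a fully randomized trial with $4Ln$ patients, where $L$ is a large universal integer. By Chebyshev's inequality, both arms contain at least $Ln$ patients with probability at least 0.99. If they do not, accept the null.

Otherwise, use $5n$ patients from each arm, with artificial labels, to form five independent training sets. For each training set with $1\le M\le10nr$, divide the remaining patients into $k=\lfloor(L-5)n/M\rfloor$ batches per arm. For large enough $L$, we have $k\ge32(t+2)$. Reject if, for one of these training sets, the average of $g_T$ over control batches exceeds its average over treated batches by at least $1/4$.

Given $T$, the paired batch differences are independent, lie in $[-1,1]$ and have mean $D(T)$. Under any null, this mean is zero. Hoeffding's inequality then bounds the type I error by
$$
5\exp(-t-2)\le\exp(-t).
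$$
Under an alternative, some training set satisfies (S6) with probability at least $31/32$. Such a set fails to produce a rejection with probability at most $\exp(-t-2)$. The power exceeds 0.9, so $n_{\rm R}(t)\le4Ln$. $\square$

## S4 Proof of Corollary 1

By Theorem 3, the first claim follows once we show that
$$
n_{\rm R}(t)\asymp(t+\sqrt{Kt})/\delta^2\qquad(t\ge1).
$$
Write $\theta=\mu_1-\mu_0$ and $\langle u,v\rangle=K^{-1}\sum_ku_kv_k$, with associated norm $\|\cdot\|$.

**Upper bound.** Split $2m$ patients into two halves. Put $W_i=2(2A_i-1)Y_i$, so that $\mathbb E(W_i\mid X_i)=\theta(X_i)$ and $|W_i|\le2$. From the first half, compute $\hat\theta(k)=(K/m)\sum_iW_i\mathbb I(X_i=k)$. Then
$$
\mathbb E\langle\theta,\hat\theta\rangle=\|\theta\|^2,\qquad \operatorname{var}\langle\theta,\hat\theta\rangle\le4\|\theta\|^2/m,\qquad \mathbb E\|\hat\theta\|^2\le\|\theta\|^2+4K/m.
$$
From the second half, compute $U=m^{-1}\sum_iW_i\hat\theta(X_i)$ and $V=m^{-1}\sum_i\hat\theta(X_i)^2$. Reject if $U>\sqrt{8tV/m}$.

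Under the null, $U$ is conditionally a sum of independent random signs whose squared coefficients total at most $4V/m$. Hoeffding's inequality gives level $\exp(-t)$. Under an alternative,
$$
\mathbb EU=\|\theta\|^2,\qquad \operatorname{var}U\le\frac{8\|\theta\|^2+16K/m}{m},\qquad \mathbb EV\le\|\theta\|^2+\frac{4K}m.
$$
If $m\ge C'(t+\sqrt{Kt})/\delta^2$ with $C'\ge1$, then
$$
t(\|\theta\|^2+K/m)/m\le2\|\theta\|^4/C'.
$$
For a large universal $C'$, the Chebyshev and Markov inequalities give power at least 0.9.

**Lower bound.** We use the second-moment method. Let $\xi_1,\dots,\xi_K$ be independent random signs, and set
$$
\mu_1(k)=\tfrac12(1+\delta\xi_k),\qquad \mu_0(k)=\tfrac12(1-\delta\xi_k).
$$
Relative to the null $\mu_1=\mu_0=1/2$, one patient's likelihood ratio is $1+\delta\xi_X(2A-1)(2Y-1)$. With $\xi'$ an independent copy of $\xi$, the mixture likelihood ratio has second moment
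$$
\mathbb E(1+\delta^2\langle\xi,\xi'\rangle)^n\le\cosh(n\delta^2/K)^K\le\exp\left[\min\left\{n\delta^2,\frac{n^2\delta^4}{2K}\right\}\right].
$$
By the Cauchy–Schwarz inequality, level $\exp(-t)$ and power 0.9 require this to be at least $0.81\exp(t)$. Both terms in the minimum must then be at least $t/2$, which proves the lower bound.

**No external controls.** Consider an RCT with any allocation probability and an expected number $n_0$ of controls. Take $\mu_1=1/2$ and $\mu_0(k)=1/2+\delta\xi_k$. Only controls contribute to the likelihood ratio, and its second moment is
$$
\mathbb E\{1+4(n_0/n)\delta^2\langle\xi,\xi'\rangle\}^n\le\exp(8n_0^2\delta^4/K).
$$
Level 0.025 and power 0.8 require this to be at least $0.8^2/0.025$. Hence $n_0$ is at least a universal constant times $\sqrt K/\delta^2$. $\square$
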